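\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{The acyclic chromatic index of complete graphs of order $4p-4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every odd prime $p$ the complete graph on $n=4p-4$ vertices has acyclic chromatic index exactly $n+1$. This confirms the acyclic edge colouring conjecture of Fiam\v{c}\'ik and of Alon, Sudakov, and Zaks for an infinite family of complete graphs beyond those given by the classical perfect $1$-factorisations of Kotzig and Anderson. The colourings are explicit.
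\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Vizing's theorem says that the edges of a graph of maximum degree $\Delta$ can be properly coloured with $\Delta+1$ colours. In 1978 Fiam\v{c}\'ik \cite{Fia78} conjectured that with one further colour one can also avoid all two-coloured cycles. The same conjecture was made independently by Alon, Sudakov, and Zaks \cite{ASZ01}, and it is now known as the acyclic edge colouring conjecture.

\begin{definition}\label{def:acyclic}
A proper edge colouring of a graph $G$ is \emph{acyclic} if every cycle receives at least three colours. The \emph{acyclic chromatic index} $a'(G)$ is the least number of colours in such a colouring.
\end{definition}

Thus the conjecture states that $a'(G)\le\Delta+2$. Alon, McDiarmid, and Reed \cite{AMR91} proved that $a'(G)=O(\Delta)$, and the implied constant has since been lowered many times; see Esperet and Parreau \cite{EP13} and the recent work of Kirousis, Livieratos, and Singh \cite{KLS26}. More is known when there are few short cycles. The conjecture holds for graphs of girth at least $C\Delta\log\Delta$ and for almost all $\Delta$-regular graphs \cite{ASZ01}, and Cai, Perarnau, Reed, and Watts \cite{CPRW17} showed that $(1+\varepsilon)\Delta+O(1)$ colours suffice when the girth is large in terms of $\varepsilon$.

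Complete graphs of even order are a natural test of the conjecture, because for them it leaves no room: a simple count gives $a'(K_n)\ge n+1=\Delta+2$ for even $n\ge4$. The known infinite families attaining this bound come from another old problem. A \emph{$1$-factorisation} of a graph is a partition of its edges into perfect matchings, and it is \emph{perfect} if any two of them form a Hamilton cycle. Kotzig \cite{Kot64} conjectured that every complete graph of even order has a perfect $1$-factorisation. As observed in \cite{ASZ01}, deleting one or two vertices from a perfect $1$-factorisation of $K_{n+2}$ shows that $a'(K_{n+1})=a'(K_n)=n+1$.

However, only two infinite families of orders are known to admit perfect $1$-factorisations. These are $q+1$, due to Kotzig \cite{Kot64}, and $2q$, due to Anderson \cite{And73} in 1973, where $q$ is an odd prime. The other known orders are sporadic; see the survey of Rosa \cite{Ros19} and the constructions of Pike \cite{Pik19} and Maciosowski \cite{Mac26}. Cheng and Sgueglia \cite{CS26} recently found, for all large even $n$, a $1$-factorisation of $K_n$ in which $(1-o(1))n$ of the matchings pairwise form Hamilton cycles, but an optimal acyclic colouring requires control of every pair. Perfect $1$-factorisations also underlie the exact results for complete bipartite graphs in \cite{VS16,VSS15}.

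Here we settle the conjecture for a third infinite family of even orders.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime and let $n=4p-4$. Then $a'(K_n)=n+1$.
\end{theorem}

\begin{remark}
The families of Kotzig and Anderson give this conclusion only when $4p-3$ or $2p-1$ is prime. Both numbers are composite for every odd prime $p\equiv2\pmod{15}$, and by a standard upper bound sieve both are composite for almost all primes $p$. For example, $p=17$ gives $a'(K_{64})=65$, whereas we know of no perfect $1$-factorisation of $K_{66}$.
\end{remark}

We deduce Theorem~\ref{thm:main} from the existence of a $1$-factorisation which only just fails to be perfect.

\begin{theorem}\label{thm:factorisation}
For every odd prime $p$ there are a $1$-factorisation of $K_{4p-2}$ and two vertices $z,z'$ such that every cycle in the union of two of the matchings contains $z$ or $z'$. In particular, any two of the matchings form at most two cycles.
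\end{theorem}

These results fall short of the two conjectures above. We do not prove the acyclic edge colouring conjecture for all complete graphs, and we obtain no new case of Kotzig's conjecture.

\subsection{New techniques: local repairs of an algebraic template}\label{sub:techniques}
We start from an algebraic family of matchings whose pairwise unions consist of one or two long cycles. This family misses a few edges, and we cover them by changing a bounded number of edges in each matching. The difficulty is that a change to one matching affects its union with every other matching. The effect depends on the cyclic order in which the altered edges appear in that union, and this order varies from pair to pair. We therefore place the changes on the axes of symmetries of the template. These symmetries act on the relevant cycles as reflections, and they determine enough of the cyclic order to treat all values of the parameters at once.

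\section{Proof strategy}\label{sec:strategy}

\subsection{Algebraic template}
The template consists of $4(p-1)$ perfect matchings on four copies of $\F_p$, which we call fibres. The matchings come in four classes $A,B,C,D$, each indexed by a nonzero parameter. Classes $A$, $B$, and $C$ correspond to the three ways of pairing up the fibres, and they match paired fibres by translations. Class $D$ acts by a reflection inside each fibre. The use of reflections inside fibres and translations between them is taken from Anderson's factorisation of $K_{2p}$ \cite{And73}, which has two fibres.

With four fibres one must also control two matchings from different translation classes. A walk alternating between them returns to its original fibre after four steps, shifted by a linear form in the two parameters. We choose signs so that exactly one parameter cancels from this form. The shift is then never zero, and the union is a Hamilton cycle.

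\subsection{Covering the remaining edges}
Two template matchings from the same class form two cycles. To join these, we delete two vertices and, in every matching, pair up the two vertices left unmatched. This \emph{contraction} succeeds for classes $B$, $C$, and $D$. For class $A$ both deleted vertices lie on the same cycle, which the contraction splits, so we also \emph{switch} two edges in each matching of this class. The edges created by these operations are exactly the ones that need covering, apart from one last perfect matching $E$.

\subsection{Analysis of pairs}
Pairs of types $AC$, $AD$, and $BD$ may form two cycles, but we show that one then passes through $z$ and the other through $z'$. All other pairs form Hamilton cycles.

\subsection{Possible future directions}
The relaxation of perfection in Theorem~\ref{thm:factorisation} is exactly what the acyclic problem requires. Suppose that $n\ge4$ is even and that $K_n$ has an acyclic colouring with $n+1$ colours. Equality holds in \eqref{eq:count} below, so one colour class is a perfect matching and each of the other $n$ colours misses two vertices. Each vertex also misses two colours. The resulting $2$-regular bipartite graph between vertices and colours splits into two perfect matchings, and these specify how to attach two new vertices $z,z'$ so as to obtain a $1$-factorisation of $K_{n+2}$. It would be interesting to construct such factorisations for further orders, and to decide whether $K_{4p-2}$ always has a perfect one.

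\subsection{Organization}
Section~\ref{sec:preliminaries} describes the effect of switches, contractions, and reflections on cycles. Section~\ref{sec:template} defines the template and determines its cycles, and Section~\ref{sec:cover} turns it into a $1$-factorisation. We examine all pairs of matchings in Section~\ref{sec:pairs} and prove the two theorems in Section~\ref{sec:final}.

\section{Preliminaries and setup}\label{sec:preliminaries}

\subsection{Switches and contractions}
If $M$ is a perfect matching on a finite set, then $M(x)$ denotes the partner of $x$. We regard the union $M\cup M'$ of two perfect matchings as a multigraph, so that it is a disjoint union of even cycles and a common edge gives a cycle of length two. Two distinct vertices of a cycle divide it into two paths, which we call the \emph{arcs} between them. On an even cycle the lengths of these arcs have the same parity.

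\begin{lemma}\label{lem:switch}
Let $ab$ and $cd$ be distinct edges of $M$, and let $\wt M$ be obtained from $M$ by replacing them with $ac$ and $bd$.
\begin{enumerate}
\item[(i)] If $ab$ and $cd$ lie on different cycles of $M\cup M'$, then these cycles merge into one cycle of $\wt M\cup M'$.
\item[(ii)] If they lie on the same cycle, and some orientation of it passes from $a$ to $b$ and from $c$ to $d$ along these edges, then this cycle is replaced by a single cycle on the same vertices.
\end{enumerate}
All other cycles are unchanged.
\end{lemma}
\begin{proof}
In (i), deleting the two edges leaves a path from $a$ to $b$ and a path from $c$ to $d$. In (ii), it leaves a path from $b$ to $c$ and a path from $d$ to $a$. In either case $ac$ and $bd$ join the two paths into one cycle.
\end{proof}

\begin{definition}\label{def:contraction}
Let $x,x'$ be distinct vertices with $xx'\notin M$. The \emph{contraction} of $M$ at $\{x,x'\}$ is obtained by deleting $x$ and $x'$ together with their edges, and adding the edge $M(x)M(x')$. It is a perfect matching on the remaining vertices.
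\end{definition}

\begin{lemma}\label{lem:contraction}
Suppose that $xx'\notin M\cup M'$, and contract both $M$ and $M'$ at $\{x,x'\}$.
\begin{enumerate}
\item[(i)] If $x$ and $x'$ lie on different cycles of $M\cup M'$, then these cycles are replaced by one cycle.
\item[(ii)] If they lie on the same cycle at even distance, then it is replaced by one cycle.
\item[(iii)] If they lie on the same cycle at odd distance, then it is replaced by two cycles. Each consists of the interior of an arc between $x$ and $x'$ together with one new edge.
\end{enumerate}
All other cycles are unchanged.
\end{lemma}
\begin{proof}
In (i), deleting $x$ and $x'$ leaves a path from $M(x)$ to $M'(x)$ and a path from $M(x')$ to $M'(x')$. The two new edges join these into one cycle.

Otherwise, note that the first and last edges of an arc belong to the same matching exactly when the arc has odd length. Hence in (ii) the interiors of the arcs run from $M(x)$ to $M'(x')$ and from $M'(x)$ to $M(x')$, and again the new edges join them into one cycle. In (iii) they run from $M(x)$ to $M(x')$ and from $M'(x)$ to $M'(x')$, so each is closed by one new edge.
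\end{proof}

\subsection{Reflections}
Let $\alpha,\beta,\gamma,\delta$ be four distinct vertices or edges of a cycle. We say that $\{\alpha,\gamma\}$ and $\{\beta,\delta\}$ \emph{alternate} if they appear in the order $\alpha,\beta,\gamma,\delta$ in one of the two directions around the cycle.

\begin{lemma}\label{lem:reflection}
Let $Z$ be a cycle of length at least four, let $e,f$ be distinct edges of $Z$, and let $\pi$ be an automorphism of $Z$ which exchanges the ends of $e$ and also exchanges the ends of $f$. Call the two paths of $Z-\{e,f\}$ the \emph{sides}.
\begin{enumerate}
\item[(i)] The map $\pi$ exchanges the two sides. In particular, $\{a,\pi(a)\}$ and $\{e,f\}$ alternate for every vertex $a$.
\item[(ii)] If $a$ and $b$ are distinct vertices on the same side, then $\{a,\pi(b)\}$ and $\{b,\pi(a)\}$ alternate.
\end{enumerate}
\end{lemma}
\begin{proof}
Label the vertices cyclically by $\Z/N\Z$ so that $e=\{0,1\}$. Then $\pi(k)=1-k$. This map exchanges the ends of $\{k,k+1\}$ only if $2k=0$, so $N$ is even and $f=\{N/2,N/2+1\}$. The sides are therefore $\{1,\ldots,N/2\}$ and its image under $\pi$, which proves (i). In (ii), the cyclic order is $a,b,\pi(b),\pi(a)$ or its reverse.
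\end{proof}

\subsection{Setup and notation}\label{sub:setup}
Fix an odd prime $p$ and let $W=\{0,1,2,3\}\times\F_p$. We write $y_i$ for the vertex $(i,y)$ and call $\{y_i:y\in\F_p\}$ the \emph{fibre} $i$. Thus, for instance, $(-t)_0\,t_1$ is the edge joining $(0,-t)$ to $(1,t)$. Our factorisation will live on
\[V=W\setminus\{0_2,0_3\},\]
and its two distinguished vertices will be $z=0_0$ and $z'=0_1$. All contractions from now on are at $\{0_2,0_3\}$. The letters $s$ and $t$ always denote nonzero elements of $\F_p$.

\section{Template}\label{sec:template}

\begin{definition}\label{def:template}
For each $t$ define four perfect matchings on $W$ by
\begin{align*}
\wh A_t&=\{\,y_0\,(y+2t)_1,\ \ y_2\,(y+2t)_3\ :\ y\in\F_p\,\},\\
\wh B_t&=\{\,y_0\,(y-t)_2,\ \ y_1\,(y+t)_3\ :\ y\in\F_p\,\},\\
\wh C_t&=\{\,y_0\,(y-t)_3,\ \ y_1\,(y-t)_2\ :\ y\in\F_p\,\},\\
\wh D_t&=\{\,y_i\,(2t-y)_i\ :\ 0\le i\le3,\ y\ne t\,\}\cup\{\,t_0\,t_3,\ t_1\,t_2\,\}.
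\end{align*}
\end{definition}

We first consider two matchings from the same class.

\begin{lemma}\label{lem:same-class}
Let $X\in\{A,B,C,D\}$ and $s\ne t$. Then $\wh X_s\cup\wh X_t$ consists of two cycles, each spanning a pair of fibres. These pairs are $\{0,1\}$ and $\{2,3\}$ for $X=A$; they are $\{0,2\}$ and $\{1,3\}$ for $X=B$; and they are $\{0,3\}$ and $\{1,2\}$ for $X=C$ and for $X=D$.
\end{lemma}
\begin{proof}
For $X\ne D$, following $\wh X_s$ and then $\wh X_t$ translates each fibre by a nonzero amount. As $p$ is prime, this translation is transitive on the fibre, and the claim follows.

For $X=D$, the reflections $y\mapsto2s-y$ and $y\mapsto2t-y$ compose to a nonzero translation, so the edges inside fibre $i$ form a connected graph. In this graph $s_i$ and $t_i$ have degree one and all other vertices have degree two, so it is a path from $s_i$ to $t_i$. The edges $s_0s_3$, $t_0t_3$, $s_1s_2$, and $t_1t_2$ join these four paths into the two stated cycles.
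\end{proof}

\begin{lemma}\label{lem:translations}
For all $s$ and $t$, each of $\wh A_s\cup\wh B_t$, $\wh A_s\cup\wh C_t$, and $\wh B_s\cup\wh C_t$ is a Hamilton cycle on $W$. These cycles visit the fibres periodically, in the orders $(0,1,3,2)$, $(0,1,2,3)$, and $(0,2,1,3)$ respectively.
\end{lemma}
\begin{proof}
Starting at $y_0$ with the matching of parameter $s$, the first four steps are
\begin{align}
\wh A_s\cup\wh B_t&:\quad y_0\to(y+2s)_1\to(y+2s+t)_3\to(y+t)_2\to(y+2t)_0,\notag\\
\wh A_s\cup\wh C_t&:\quad y_0\to(y+2s)_1\to(y+2s-t)_2\to(y+4s-t)_3\to(y+4s)_0,\label{eq:AC}\\
\wh B_s\cup\wh C_t&:\quad y_0\to(y-s)_2\to(y-s+t)_1\to(y+t)_3\to(y+2t)_0.\notag
\end{align}
In each case the shift is nonzero, so the walk closes only after $4p$ steps.
\end{proof}

The next lemma describes the union of a matching from class $D$ with one from another class. Its first assertion is the standard fact behind Anderson's construction.

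\begin{lemma}\label{lem:path}
Let $i\ne j$ and $v\in\F_p\setminus\{0\}$. The edges $y_i\,(y+v)_j$ for $y\in\F_p$, together with the edges of $\wh D_s$ inside fibre $i$ and inside fibre $j$, form a path $P_{ij}$ from $s_i$ to $s_j$ which spans both fibres. The vertices $0_i$ and $0_j$ are at even distance on this path.
\end{lemma}
\begin{proof}
In the graph described, $s_i$ and $s_j$ have degree one and all other vertices have degree two. The component of $y_i$ contains $(2s-y)_i$. It also contains $(y+v)_j$, hence $(2s-y-v)_j$, and hence $(2s-2v-y)_i$. The two reflections $y\mapsto2s-y$ and $y\mapsto2s-2v-y$ compose to a nonzero translation. So the graph is connected, and it is a path from $s_i$ to $s_j$.

The map $y_i\leftrightarrow(2s-y)_j$ is an automorphism of this path which exchanges its ends. Since the path has an even number of vertices, every vertex is at odd distance from its image. In particular $0_i$ is at odd distance from $(2s)_j$. Finally, $(2s)_j$ is adjacent to $0_j$ because $s\ne0$.
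\end{proof}

We will use three involutions of $W$:
\begin{equation}\label{eq:symmetries}
\begin{aligned}
\rho&:\quad y_0\leftrightarrow(-y)_1,&\quad y_2&\leftrightarrow(-y)_3,\\
\sigma&:\quad y_0\leftrightarrow y_3,&\quad y_1&\leftrightarrow y_2,\\
\tau&:\quad y_0\leftrightarrow y_2,&\quad y_1&\leftrightarrow y_3.
\end{aligned}
\end{equation}
Substituting into Definition~\ref{def:template} shows that, for every $t$,
\begin{equation}\label{eq:preserves}
\rho\text{ preserves }\wh A_t\text{ and }\wh B_t,\qquad
\sigma\text{ preserves }\wh B_t\text{ and }\wh D_t,\qquad
\tau\text{ preserves }\wh A_t\text{ and }\wh D_t.
\end{equation}

\section{Covering the remaining edges}\label{sec:cover}

\begin{definition}\label{def:factorisation}
Let $\wt A_t$ be obtained from $\wh A_t$ by replacing its two edges
\[e_t=(-t)_0\,t_1\qquad\text{and}\qquad f_t=(-t)_2\,t_3\]
with $(-t)_0\,(-t)_2$ and $t_1\,t_3$. We call this \emph{switching $e_t$ and $f_t$}. Let $A_t,B_t,C_t,D_t$ be the contractions of $\wt A_t,\wh B_t,\wh C_t,\wh D_t$ respectively, and let
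\[E=\{\,y_i\,(-y)_i\ :\ 0\le i\le3,\ y\ne0\,\}\cup\{\,0_0\,0_1\,\}.\]
\end{definition}

None of the matchings being contracted contains $0_20_3$, so the contractions are defined. The edges they create are
\begin{equation}\label{eq:new-edges}
(-2t)_2\,(2t)_3\in A_t,\qquad t_0\,(-t)_1\in B_t,\qquad t_0\,t_1\in C_t,\qquad(2t)_2\,(2t)_3\in D_t.
\end{equation}

\begin{remark}
Neither $e_t$ nor $f_t$ meets $0_2$ or $0_3$. Hence we obtain the same matching $A_t$ whether we switch before or after contracting. We will use whichever order is more convenient.
\end{remark}

\begin{proposition}\label{prop:factorisation}
The matching $E$ and the matchings $A_t,B_t,C_t,D_t$ for $t\ne0$ form a $1$-factorisation of the complete graph on $V$.
\end{proposition}
\begin{proof}
We have listed $4(p-1)+1=|V|-1$ perfect matchings on $V$, so it suffices to show that every edge $y_i\,w_j$ is covered. We may assume that $i\le j$.
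\begin{itemize}
\item Let $i=j$. The edge is in $E$ if $y+w=0$, and otherwise it is in $D_{(y+w)/2}$.
\item Let $(i,j)=(0,1)$. If $w\ne\pm y$, then the edge is in $\wh A_{(w-y)/2}$ and is not switched, so it is in $A_{(w-y)/2}$. By \eqref{eq:new-edges}, it is in $B_y$ if $w=-y\ne0$ and in $C_y$ if $w=y\ne0$. If $y=w=0$, then it is in $E$.
\item Let $(i,j)=(2,3)$, so that $y,w\ne0$. If $w\ne\pm y$, then the edge is again in $A_{(w-y)/2}$. By \eqref{eq:new-edges}, it is in $A_{w/2}$ if $w=-y$ and in $D_{y/2}$ if $w=y$.
\item Let $(i,j)$ be $(0,2)$ or $(1,3)$, so that $w\ne0$. If $y\ne w$, then the edge is in $B_{y-w}$ or $B_{w-y}$ respectively. If $y=w$, then it is created by a switch, and lies in $A_{-y}$ or $A_y$ respectively.
\item Let $(i,j)$ be $(0,3)$ or $(1,2)$, so that $w\ne0$. The edge is in $C_{y-w}$ if $y\ne w$, and in $D_y$ if $y=w$.\qedhere
\end{itemize}
\end{proof}

\section{Analysis of pairs}\label{sec:pairs}

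Call a pair of perfect matchings on $V$ \emph{perfect} if their union is a Hamilton cycle, and \emph{good} if every cycle of their union contains $0_0$ or $0_1$. Every perfect pair is good.

\subsection{Perfect pairs}
We begin with the pairs for which the contraction suffices.

\begin{lemma}\label{lem:easy}
For $s\ne t$ the pairs $(B_s,B_t)$, $(C_s,C_t)$, and $(D_s,D_t)$ are perfect. For all $s$ and $t$ the pairs $(D_s,C_t)$ and $(B_s,C_t)$ are perfect.
\end{lemma}
\begin{proof}
In the first three cases, Lemma~\ref{lem:same-class} shows that the template matchings form two cycles, one containing $0_2$ and the other containing $0_3$. The same is true of $\wh D_s\cup\wh C_t$, since by Lemma~\ref{lem:path} its cycles are $P_{03}+s_0s_3$ and $P_{12}+s_1s_2$. In these four cases Lemma~\ref{lem:contraction}(i) applies.

By Lemma~\ref{lem:translations}, the union $\wh B_s\cup\wh C_t$ is a Hamilton cycle which visits the fibres in the order $(0,2,1,3)$. Thus $0_2$ and $0_3$ are at even distance, and Lemma~\ref{lem:contraction}(ii) applies.
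\end{proof}

In the next two cases the contraction splits a cycle, and the switch repairs it.

\begin{lemma}\label{lem:AA}
For $s\ne t$ the pair $(A_s,A_t)$ is perfect.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:same-class}, $\wh A_s\cup\wh A_t$ consists of a cycle $Z$ on fibres $0,1$ and a cycle $Z'$ on fibres $2,3$. The first contains $e_s,e_t$ and the second contains $f_s,f_t$.

By \eqref{eq:symmetries} and \eqref{eq:preserves}, the map $\rho$ is an automorphism of $Z'$. It exchanges the ends of $f_s$, exchanges the ends of $f_t$, and sends $0_2$ to $0_3$. Hence $\{0_2,0_3\}$ and $\{f_s,f_t\}$ alternate, by Lemma~\ref{lem:reflection}(i). Moreover $0_2$ and $0_3$ are at odd distance, as every edge of $Z'$ joins fibre $2$ to fibre $3$. By Lemma~\ref{lem:contraction}(iii), contraction splits $Z'$ into a cycle $Z_s$ containing $f_s$ and a cycle $Z_t$ containing $f_t$.

Now apply Lemma~\ref{lem:switch}(i) twice. Switching $e_s$ and $f_s$ merges $Z$ with $Z_s$. The resulting cycle still contains $e_t$, so switching $e_t$ and $f_t$ merges it with $Z_t$.
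\end{proof}

\begin{lemma}\label{lem:AB}
For all $s$ and $t$ the pair $(A_s,B_t)$ is perfect.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:translations}, $\wh A_s\cup\wh B_t$ is a Hamilton cycle which visits the fibres in the order $(0,1,3,2)$. Thus $0_2$ and $0_3$ are at odd distance. The map $\rho$ is an automorphism of this cycle which exchanges the ends of $e_s$, exchanges the ends of $f_s$, and sends $0_2$ to $0_3$. By Lemmas~\ref{lem:reflection}(i) and~\ref{lem:contraction}(iii), contraction produces two cycles, one containing $e_s$ and the other containing $f_s$. The switch merges them by Lemma~\ref{lem:switch}(i).
\end{proof}

The matching $E$ needs no further calculation, since it comes from a symmetry of the whole construction.

\begin{lemma}\label{lem:E}
For all $X\in\{A,B,C,D\}$ and all $t$ the pair $(E,X_t)$ is perfect.
\end{lemma}
\begin{proof}
Let $\nu(y_i)=(-y)_i$. This map sends $\wh X_t$ to $\wh X_{-t}$, sends $\wt A_t$ to $\wt A_{-t}$, and fixes $0_2$ and $0_3$. It therefore sends $X_t$ to $X_{-t}$.

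Let $U$ be the vertex set of a cycle of $E\cup X_t$. The map $\nu$ fixes $0_0$ and $0_1$ and sends every other vertex of $V$ to its partner in $E$, so $\nu(U)=U$. As $U$ is closed under $X_t$, it follows that $U$ is closed under $X_{-t}$. Since $t\ne-t$, the pair $(X_t,X_{-t})$ is perfect by Lemma~\ref{lem:easy} or Lemma~\ref{lem:AA}. Hence $U=V$.
\end{proof}

\subsection{Pairs with at most two cycles}
It remains to treat types $BD$, $AD$, and $AC$. The following criterion reduces these to a question about cyclic order.

\begin{lemma}\label{lem:criterion}
Let $M,M'$ be perfect matchings on $W$, neither containing $0_20_3$. Suppose that $M\cup M'$ is a Hamilton cycle on which $\{0_0,0_1\}$ and $\{0_2,0_3\}$ alternate. Then the contractions of $M$ and $M'$ form a good pair.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:contraction}, the contractions form either a Hamilton cycle or two cycles, one on the interior of each arc between $0_2$ and $0_3$. One of these interiors contains $0_0$ and the other contains $0_1$.
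\end{proof}

\begin{lemma}\label{lem:BD}
For all $s$ and $t$ the pair $(D_s,B_t)$ is good.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:path}, $\wh D_s\cup\wh B_t$ is the Hamilton cycle formed by the paths $P_{02}$ and $P_{13}$ and the edges $s_0s_3$ and $s_1s_2$. The map $\sigma$ is an automorphism of this cycle which exchanges the ends of each of these two edges. The sides are $P_{02}$ and $P_{13}$, so $0_0$ and $0_2$ lie on the same side. Since $\sigma(0_0)=0_3$ and $\sigma(0_2)=0_1$, Lemma~\ref{lem:reflection}(ii) shows that $\{0_0,0_1\}$ and $\{0_2,0_3\}$ alternate. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{lemma}\label{lem:AD}
For all $s$ and $t$ the pair $(D_s,A_t)$ is good.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:path}, $\wh D_s\cup\wh A_t$ is a Hamilton cycle $Z$, which we orient as
\[s_0\xrightarrow{\ P_{01}\ }s_1\longrightarrow s_2\xrightarrow{\ P_{23}\ }s_3\longrightarrow s_0.\]
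The map $\tau$ sends $P_{01}$ to $P_{23}$ and sends $s_0$ to $s_2$, so it preserves this orientation. It also sends $(-t)_0$ to $(-t)_2$ and $t_1$ to $t_3$. Therefore one of the two orientations of $Z$ traverses $e_t$ from $(-t)_0$ to $t_1$ and traverses $f_t$ from $(-t)_2$ to $t_3$. By Lemma~\ref{lem:switch}(ii), the union $Z'=\wh D_s\cup\wt A_t$ is again a Hamilton cycle.

The map $\tau$ exchanges the ends of each of the two new edges $(-t)_0(-t)_2$ and $t_1t_3$, so it is an automorphism of $Z'$ to which Lemma~\ref{lem:reflection} applies. The sides are the two paths of $Z-\{e_t,f_t\}$. Each side contains one of the two components of $P_{23}-f_t$. There are now two cases.

First suppose that $0_2$ and $0_3$ lie in the same component of $P_{23}-f_t$. The subpath of $P_{23}$ between them is then an arc of $Z'$, and it has even length by Lemma~\ref{lem:path}. So the pair is perfect by Lemma~\ref{lem:contraction}(ii).

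Otherwise $0_2$ and $0_3$ lie on different sides. By Lemma~\ref{lem:reflection}(i), the vertex $0_0=\tau(0_2)$ then lies on the same side as $0_3$. Since $\tau(0_0)=0_2$ and $\tau(0_3)=0_1$, Lemma~\ref{lem:reflection}(ii) shows that $\{0_0,0_1\}$ and $\{0_2,0_3\}$ alternate on $Z'$. The pair is good by Lemma~\ref{lem:criterion}.
\end{proof}

In the last case we locate the four zeros directly.

\begin{lemma}\label{lem:AC}
For all $s$ and $t$ the pair $(A_s,C_t)$ is good.
\end{lemma}
\begin{proof}
Orient the Hamilton cycle $Z=\wh A_s\cup\wh C_t$ as in \eqref{eq:AC}, and number its vertices by $\Z/4p\Z$, with $0_0$ in position $0$. The vertex in position $k$ is
\[(ks)_0,\qquad((k+1)s)_1,\qquad(ks-t)_2,\qquad\text{or}\qquad((k+1)s-t)_3\]
according as $k\equiv0,1,2$, or $3\pmod4$. Since $2p-1\equiv1\pmod4$, the vertex $0_1$ is in position $2p-1$. Let $j\in\{1,\ldots,4p-1\}$ be the position of $0_2$. Then $j\equiv2\pmod4$ and $js=t$ in $\F_p$. It follows that $0_3$ is in position $j+2p-1$, and also that $j\ne2p$, because $t\ne0$.

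If $j<2p$, then $j\le2p-4$, and so
\[0<j<2p-1<j+2p-1<4p.\]
If $j>2p$, then $2p+4\le j\le4p-2$. In this case $0_3$ is in position $j-2p-1$, and
\[0<j-2p-1<2p-1<j<4p.\]
In both cases $\{0_0,0_1\}$ and $\{0_2,0_3\}$ alternate on $Z$.

The vertices $0_2$ and $0_3$ are at odd distance. By Lemma~\ref{lem:contraction}(iii), contracting $\wh A_s$ and $\wh C_t$ gives two cycles, one containing $0_0$ and the other containing $0_1$. Each is a subpath of $Z$ closed by one edge, and so inherits the orientation of $Z$. In this orientation $e_s$ is traversed from $(-s)_0$ to $s_1$, and $f_s$ is traversed from $(-s)_2$ to $s_3$.

Finally, switch $e_s$ and $f_s$. If these edges lie on different cycles, then Lemma~\ref{lem:switch}(i) gives a Hamilton cycle. If they lie on the same cycle, then by Lemma~\ref{lem:switch}(ii) the vertex sets of the two cycles do not change. Either way the pair is good.
\end{proof}

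\section{Final proof}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:factorisation}]
Take the $1$-factorisation from Proposition~\ref{prop:factorisation}, with $z=0_0$ and $z'=0_1$. Pairs within a class are perfect by Lemmas~\ref{lem:easy} and~\ref{lem:AA}, and pairs involving $E$ are perfect by Lemma~\ref{lem:E}. Among pairs from different classes, those of types $BC$ and $CD$ are perfect by Lemma~\ref{lem:easy}, and those of type $AB$ are perfect by Lemma~\ref{lem:AB}. Those of types $BD$, $AD$, and $AC$ are good by Lemmas~\ref{lem:BD}, \ref{lem:AD}, and~\ref{lem:AC}. Thus every pair is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each of the $4p-3=n+1$ matchings in Theorem~\ref{thm:factorisation} its own colour, and delete $z$ and $z'$. This leaves a proper edge colouring of $K_n$ with no two-coloured cycle, so $a'(K_n)\le n+1$.

For the lower bound we recall the counting argument from \cite{ASZ01}. Suppose that $K_n$ has an acyclic colouring with $k$ colours. Two disjoint perfect matchings always contain a cycle, so at most one colour class has $n/2$ edges. Hence
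\begin{equation}\label{eq:count}
\frac{n(n-1)}2\le\frac n2+(k-1)\Big(\frac n2-1\Big).
\end{equation}
This rearranges to $n(n-2)\le(k-1)(n-2)$, and so $k\ge n+1$.
\end{proof}

\end{document}
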